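\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{fed}{\textbf{Definition}}[section]
\newtheorem{thm}[fed]{\textbf{Theorem}}
\newtheorem{lemma}[fed]{\textbf{Lemma}}
\newtheorem{prop}[fed]{\textbf{Proposition}}
\newtheorem{cor}[fed]{\textbf{Corollary}}

\begin{document}
\title{A Hamiltonian obstruction to closing all geodesics of an indefinite metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every pseudo-Riemannian manifold of indefinite signature, compact or not, is shown to have uncountably many geodesics which are not closed. More precisely, if all spacelike or all timelike geodesics are closed, then almost no lightlike geodesic is closed. Moreover, on an aspherical manifold with at least two spacelike dimensions, time reversal forces a non-closed spacelike geodesic.
\end{abstract}

\section{Introduction}

Since the work of Zoll it has been known that many Riemannian metrics besides the round one have only closed geodesics, see \cite{besse}. By a theorem of Wadsley \cite{wadsley} the geodesics of such a metric have a common period. On a sphere they even have the same minimal period. This is due to Gromoll and Grove \cite{gromoll-grove} in dimension two and to Radeschi and Wilking \cite{radeschi-wilking} in dimension at least four. For dimension three see the recent preprint \cite{dittmer}.

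A metric of indefinite signature has spacelike, timelike and lightlike geodesics, and each of the three families can consist of closed curves. This happens for the spacelike geodesics of de Sitter space, for the timelike geodesics of anti-de Sitter space and of its compact quotients, and for the lightlike geodesics of the Zollfrei metrics studied in \cite{guillemin, suhr-zollfrei}. Is there an indefinite metric \emph{all} of whose geodesics are closed?

For surfaces Mounoud and Suhr \cite{mounoud-suhr} proved that there is none. They established a pseudo-Riemannian version of Wadsley's theorem and combined it with the topology of surfaces. To our knowledge the question has remained open in higher dimensions. We refer to \cite{suhr-survey} for a survey of the subject and to \cite{burns-matveev} for related problems. The difficulty is that such a metric would foliate the space of directions by circles whose lengths blow up along the light cone. Epstein \cite{epstein} showed that circle foliations of closed three-manifolds have bounded lengths, but in dimension five Sullivan \cite{sullivan} found one which does not. In this note we show that the answer is nevertheless negative in every dimension and every indefinite signature. Neither compactness nor completeness is assumed.

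Our terminology and our use of time reversal are taken from Frauenfelder, Lange and Suhr \cite{fls}. They forget the metric and keep only the Hamiltonian structure on an energy hypersurface. Stability turns its closed characteristics into a circle action, and time reversal, which preserves no orbit, restricts the isotropy of this action. On $\mathbb{R}P^3$ they obtain a common minimal period. This conclusion does not carry over to indefinite metrics, whose energy hypersurfaces are never compact. For an integer $k \geq 2$ consider the metric
$$-dt^2+k^{-2}\cosh^2(t)\, g_{S^2}$$
on $\mathbb{R} \times S^2$. Every geodesic lies over a great circle, hence in a totally geodesic quotient of the de Sitter surface by a rotation of order $k$. The spacelike geodesics in $\{t=0\}$ have length $2\pi/k$ and the other spacelike geodesics have length $2\pi$. What does carry over is the circle action. We combine it with two features of geodesic flows.
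\begin{description}
 \item[(i)] The Hamiltonian is homogeneous of degree greater than one, so that a single circle action controls all positive energy levels.
 \item[(ii)] Time reversal is a real structure without fixed points.
\end{description}

Property (i) answers the question. Suppose that all geodesics are closed. The geodesics of energy $\varepsilon>0$ then have a common period of order $\varepsilon^{-1/2}$. Near a typical lightlike geodesic their return map differs from the identity by $O(\varepsilon)$ in the $C^1$-norm. Such a map needs at least a constant times $\varepsilon^{-1}$ steps to bring back a point which it moves at all. Hence the nearby spacelike geodesics close up in bounded time. Their lengths then tend to zero, whereas length is constant in a family of closed geodesics. A refinement of this argument shows that the closed lightlike geodesics lie in countably many hypersurfaces of the light cone, provided that all but countably many spacelike geodesics are closed. This is Theorem~\ref{main}.

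Property (ii) gives a topological obstruction which does not involve lightlike geodesics. We argue as in \cite{fls}, with Smith theory in place of Seifert's classification, and show that a stable periodic Hamiltonian manifold with a free real structure is never a mod $2$ homology sphere. It follows, for example, that every Lorentzian metric on an aspherical manifold of dimension at least three has a non-closed spacelike geodesic, see Theorem~\ref{aspherical}. For manifolds which are not aspherical we do not decide whether all non-closed geodesics can be lightlike.

\section{Homogeneous Hamiltonians}

All manifolds are smooth, second countable and without boundary. We use the terminology of \cite{fls}, except that we do not require compactness. Thus a \emph{Hamiltonian manifold} is an oriented manifold $\Sigma$ of odd dimension, here at least three, with a closed two-form $\omega$ whose kernel is a line field. This line field inherits an orientation, and its integral curves are called \emph{leaves}. A one-form $\alpha$ is \emph{stabilizing} if it is positive on $\ker \omega$ and $\ker \omega \subset \ker d\alpha$. If such a form exists, then $(\Sigma,\omega)$ is \emph{stable}, and the \emph{Reeb vector field} of $\alpha$ is the section $R$ of $\ker\omega$ with $\alpha(R)=1$. A \emph{real structure} is an involution $\rho$ of $\Sigma$ with $\rho^*\omega=-\omega$ which reverses the orientation of $\ker \omega$.

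Let $M$ be a manifold of dimension $n \geq 2$ and let $\dot T^*M$ be its cotangent bundle without the zero section. We write $\lambda=p\,dq$ for the Liouville form, $\delta_r(q,p)=(q,rp)$ for the scaling by $r>0$, and $S^*M=\dot T^*M/\mathbb{R}_+$ for the space of rays.

\begin{fed}
A smooth function $H \colon \dot T^*M \to \mathbb{R}$ is called \emph{admissible} if
\begin{description}
 \item[(i)] $H \circ \delta_r=r^m H$ for some real number $m>1$ and all $r>0$,
 \item[(ii)] the fibre derivative $\partial_p H$ vanishes nowhere.
\end{description}
\end{fed}

Let $X_H$ be the vector field given by $\dot q=\partial_p H$, $\dot p=-\partial_q H$, and let $\phi_t$ be its local flow. By Euler's identity
\begin{equation}\label{euler}
\lambda(X_H)=mH, \qquad \iota_{X_H}d\lambda=-dH, \qquad L_{X_H}\lambda=(m-1)\,dH.
\end{equation}
Hence $(H^{-1}(1),d\lambda)$ is a stable Hamiltonian manifold, and $X_H$ is the Reeb vector field of $\lambda/m$. Homogeneity also gives
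\begin{equation}\label{scaling}
\phi_t \circ \delta_r=\delta_r \circ \phi_{r^{m-1}t}.
\end{equation}
For an auxiliary Riemannian norm the vector field $|p|^{1-m}X_H$ is invariant under scaling, and by (ii) it is nowhere radial. It therefore defines an oriented one-dimensional foliation $\mathcal{F}$ of $S^*M$, whose leaves are the projections of the maximal orbits of $X_H$. A leaf is \emph{closed} if it is a circle. The \emph{light cone}
$$\mathcal{N}=H^{-1}(0)/\mathbb{R}_+ \subset S^*M$$
is a smooth hypersurface and a union of leaves. The open set $\{H>0\} \subset S^*M$ is identified with $H^{-1}(1)$, and its closed leaves are the periodic orbits of energy one.

The example to keep in mind is $H(q,p)=\frac{1}{2}g_q^{-1}(p,p)$ for a pseudo-Riemannian metric $g$. Here $m=2$, and the leaves of $\mathcal{F}$ are the oriented unparametrized maximal geodesics. They are spacelike, lightlike or timelike according as $H$ is positive, zero or negative. A lightlike geodesic counts as closed as soon as its velocity returns to a positive multiple of itself, so that closed lightlike geodesics may be incomplete. The map $\rho(q,p)=(q,-p)$ is a real structure on $H^{-1}(1)$ without fixed points.

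\section{Common periods}

In this section $(\Sigma,\omega)$ is a Hamiltonian manifold with stabilizing one-form $\alpha$, and $\phi_t$ is the local flow of the Reeb vector field $R$.

\begin{lemma}\label{constant}
Let $x(s) \in \Sigma$ and $\tau(s)>0$ depend smoothly on a parameter $s$ in an interval, and suppose that $\phi_{\tau(s)}(x(s))=x(s)$. Then $\tau$ is constant.
\end{lemma}
\textbf{Proof: } The loops $c_s(t)=\phi_{t\tau(s)}(x(s))$, $t \in \mathbb{R}/\mathbb{Z}$, satisfy $\int c_s^*\alpha=\tau(s)$. Hence
$$\tau'(s)=\int_0^1 d\alpha\big(\partial_s c_s,\tau(s)R\big)\,dt=0,$$
because $R$ lies in the kernel of $d\alpha$. \hfill $\square$

\begin{fed}
A Hamiltonian manifold is \emph{periodic} if every leaf is a circle, and \emph{essentially periodic} if this holds with at most countably many exceptions.
\end{fed}

\begin{thm}\label{wadsley}
Suppose that $\Sigma$ is connected and essentially periodic. Then there are $T>0$ and an open dense invariant subset of $\Sigma$ on which $\phi_T$ is defined and equal to the identity. If $\Sigma$ is periodic, then $\phi_T=\mathrm{id}_\Sigma$.
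\end{thm}

The periodic case is Wadsley's theorem \cite{wadsley}, and its use for spacelike geodesics goes back to \cite{mounoud-suhr}. Since we allow exceptional leaves and incomplete flows, we give a proof in the appendix.

\section{Time reversal}

We say that a manifold is a \emph{mod $2$ homology $d$-sphere} if it has the same homology with $\mathbb{Z}_2$-coefficients as $S^d$. It need not be compact or of dimension $d$, and $d=-1$ means that it is empty. We need two classical facts, for which see \cite[Chapter XIII]{borel} and \cite[Chapter III]{tomdieck}.

\begin{thm}[Smith, Borel]\label{borel}
Let $V=\mathbb{Z}_2 \times \mathbb{Z}_2$ act smoothly on a mod $2$ homology $d$-sphere. Then the fixed point set of each subgroup $K \subset V$ is a mod $2$ homology $d(K)$-sphere for some $d(K) \geq -1$, and
$$d-d(V)=\sum_{|K|=2}\big(d(K)-d(V)\big).$$
\end{thm}

\begin{thm}\label{nosphere}
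Let $(\Sigma,\omega)$ be a stable periodic Hamiltonian manifold which has a real structure $\rho$ without fixed points. Then $\Sigma$ is not a mod $2$ homology $d$-sphere for any $d \geq 1$.
\end{thm}
\textbf{Proof: } Suppose that it is one. In particular $\Sigma$ is connected. If $\alpha$ is stabilizing, then so is $\alpha-\rho^*\alpha$, as observed in \cite[Section 3]{fls}. The Reeb flow of the latter form satisfies $\rho\phi_t\rho=\phi_{-t}$, and by Theorem~\ref{wadsley} we have $\phi_T=\mathrm{id}$ for some $T>0$. None of the involutions
$$\rho\phi_t=\phi_{-t/2}\,\rho\,\phi_{t/2}$$
has a fixed point. This is the statement of \cite[Lemma 2.2]{fls} that $\rho$ preserves no leaf.

Let $\Sigma_k$ be the fixed point set of $\phi_{T/2^k}$. It is a closed subset and a submanifold of $\Sigma$, and it is invariant under $\rho$ and under the flow. We claim that every $\Sigma_k$ is a mod $2$ homology $d$-sphere. This holds for $\Sigma_0=\Sigma$. Assume it for $\Sigma_k$. On $\Sigma_k$ the map $c=\phi_{T/2^{k+1}}$ satisfies $c^2=\mathrm{id}$ and therefore commutes with $\rho$. We obtain an action of $V$ on $\Sigma_k$ in which $\rho$ and $\rho c$ have no fixed points. Borel's formula reads
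$$d+1=\big(d(\langle c\rangle)+1\big)+0+0.$$
Since the fixed point set of $c$ is $\Sigma_{k+1}$, the claim follows.

As $d \geq 1$, the manifolds $\Sigma_0 \supset \Sigma_1 \supset \cdots$ are nonempty and connected. Their dimensions are eventually constant. From then on $\Sigma_{k+1}$ is open and closed in $\Sigma_k$ and hence equal to it. So some point is fixed by $\phi_{T/2^k}$ for all $k$. The Reeb vector field vanishes at this point, which is absurd. \hfill $\square$

\section{The main results and their proofs}

\begin{thm}\label{main}
Let $H$ be an admissible Hamiltonian such that all but countably many leaves in $\{H>0\}$ are closed. Then the union of the closed leaves in the light cone $\mathcal{N}$ is contained in countably many smooth hypersurfaces of $\mathcal{N}$. In particular, it is meagre and of measure zero in $\mathcal{N}$.
\end{thm}

\begin{cor}\label{cormain}
Every pseudo-Riemannian manifold of indefinite signature has uncountably many non-closed geodesics. If all its spacelike or all its timelike geodesics are closed, then almost every lightlike geodesic is non-closed.
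\end{cor}

\begin{thm}\label{aspherical}
Let $(M,g)$ be a connected pseudo-Riemannian manifold of signature $(n_+,n_-)$ with $n_+ \geq 2$, all of whose spacelike geodesics are closed. Then the universal cover of $M$ has nonzero homology with $\mathbb{Z}_2$-coefficients in some positive degree. In particular, $M$ is not aspherical.
\end{thm}

The hypersurfaces in Theorem~\ref{main} do occur. Give $\mathrm{SL}_2(\mathbb{R})$ its bi-invariant Lorentzian metric. The geodesics are the curves $\exp(tA)g$, and the timelike ones, for which $A$ is elliptic, are closed. Divide on the left by the group generated by $\exp(A_0)$, where $A_0 \neq 0$ is nilpotent. A lightlike geodesic closes in the quotient exactly if $A$ is a multiple of $A_0$, and these directions form a hypersurface in $\mathcal{N}$. Dividing instead by a cocompact lattice and changing the sign of the metric, we see that Theorem~\ref{aspherical} fails for $n_+=1$. Finally, the condition $m>1$ cannot be relaxed to $m \geq 1$. If a vector field $Z$ generates a free circle action on $M$, then all orbits of $H(q,p)=p(Z(q))$ are periodic.

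For the proof of Theorem~\ref{main} we need a discrete form of Yorke's lower bound for periods \cite{yorke}. Sharp versions can be found in \cite{busenberg-fisher-martelli}.

\begin{lemma}\label{yorke}
Let $B$ be a ball in a Euclidean space and let $P$ be a smooth map from $B$ to this space with $\|DP-I\| \leq \kappa$. Suppose that $w_0,\ldots,w_j \in B$ satisfy $w_{i+1}=P(w_i)$ and $w_j=w_0$, where $j \geq 1$ and $j\kappa<1$. Then $P(w_0)=w_0$.
\end{lemma}
\textbf{Proof: } For $0 \leq i<j$ put $v_i=P(w_i)-w_i$, and let $v_l$ be the longest of these vectors. Then $|w_l-w_i| \leq j|v_l|$. Since $P-\mathrm{id}$ is $\kappa$-Lipschitz, we get $|v_l-v_i| \leq j\kappa|v_l|$. The sum of the $v_i$ is zero, so
$$|v_l|=\Big|\frac{1}{j}\sum_{i=0}^{j-1}(v_l-v_i)\Big| \leq j\kappa|v_l|.$$
Hence all $v_i$ vanish. \hfill $\square$
\\ \\
A smooth map is \emph{flat} at a point if it vanishes there together with all its derivatives. Orbits whose return map differs from the identity by a flat map are familiar from spectral theory, where they are called absolutely periodic and serve to study the measure of the set of periodic orbits, compare \cite{duistermaat-guillemin}. The main step is to show that the light cone contains no such orbit.

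\begin{prop}\label{notflat}
Under the assumptions of Theorem~\ref{main}, let $\gamma \subset \mathcal{N}$ be a closed leaf and let $f$ be its first return map on a small transversal in $\mathcal{N}$. Then $f^k-\mathrm{id}$ is not flat at $\gamma$ for any $k \geq 1$.
\end{prop}
\textbf{Proof: } We suppose that $f^k-\mathrm{id}$ is flat and derive a contradiction in four steps.
\\ \\
\textbf{Step 1: } \emph{The return map in phase space.}

Choose an open disc $D \subset S^*M$ transverse to $\mathcal{F}$ whose closure meets $\gamma$ only at the centre of $D$. Its preimage $\hat D \subset \dot T^*M$ is a hypersurface transverse to $X_H$. Choose a section $\sigma \colon D \to \hat D$. Along $H^{-1}(0)$ the form $dH$ is nonzero and annihilates both $X_H$ and the radial direction. After shrinking $D$ we can therefore complete $h=H \circ \sigma$ to coordinates $(z,h)$, $z \in \mathbb{R}^{2n-3}$, in which $D$ is a ball around the origin. We assign to the point $\delta_{e^u}\sigma(z,h)$ of $\hat D$ the coordinates
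$$w=(z,u), \qquad \varepsilon=H=e^{mu}h.$$
The first return map of $X_H$ to $\hat D$ is defined and smooth on the preimage of a smaller disc. It preserves $H$, so it has the form
$$(w,\varepsilon) \mapsto (F_\varepsilon(w),\varepsilon).$$
Near the origin the return time is at least some constant $c>0$. By (\ref{scaling}) the return map commutes with scaling. Hence there are smooth functions $b_i$ with
$$F_0^i(z,u)=\big(f^i(z),u+b_i(z)\big), \qquad b_i(0)=i\,b_1(0).$$
\\
\textbf{Step 2: } \emph{We have $F_0(0)=0$, and $F_0^k-\mathrm{id}$ is flat at $w=0$.}

The restriction of $\lambda$ to $\hat D \cap H^{-1}(0)$ equals $e^u\beta$, where $\beta$ is a one-form in the variables $z$. We claim that $\beta(0) \neq 0$. Otherwise, since $\lambda(X_H)=0$ on $H^{-1}(0)$, the nonzero covector $\lambda$ would vanish on the kernel of $dH$ at the origin, and so be a nonzero multiple of $dH$. This is impossible, because $\lambda$ vanishes on the fibres of $T^*M$ while $\partial_pH \neq 0$.

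By (\ref{euler}) the restriction of $\lambda$ to $H^{-1}(0)$ is invariant under the flow and annihilates $X_H$. It is therefore preserved by $F_0$, which means that
$$e^{b_k}\,(f^k)^*\beta=\beta.$$
(For Lorentzian surfaces this link between holonomy and rescaling of the velocity appears in \cite{carriere-rozoy}.) Since $(f^k)^*\beta-\beta$ is flat at $0$ and $\beta(0) \neq 0$, the function $b_k$ is flat at $0$. In particular $b_1(0)=0$. This proves both assertions.
\\ \\
\textbf{Step 3: } \emph{For all small $\varepsilon>0$ the map $P_\varepsilon=F_\varepsilon^k$ fixes $w=0$.}

Let $B_\varepsilon$ be the ball $\{|w| \leq \varepsilon^{1/(2m)}\}$. Near the origin $P_\varepsilon-P_0$ is $O(\varepsilon)$ in the $C^1$-norm. By Step 2 the map $P_0-\mathrm{id}$ and its first derivative are $O(|w|^{2m})$. So there is a constant $C$ such that for all small $\varepsilon>0$
\begin{equation}\label{near}
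|P_\varepsilon(w)-w| \leq C\varepsilon, \qquad \|DP_\varepsilon(w)-I\| \leq C\varepsilon \qquad \textrm{for } w \in B_\varepsilon.
\end{equation}

The half ball $D \cap \{h>0\}$ is connected and thus lies in a single component $\Sigma$ of $\{H>0\} \cong H^{-1}(1)$. Theorem~\ref{wadsley} provides a period $T$ for an open dense invariant subset of $\Sigma$. Such a subset meets every transversal in a dense set. By (\ref{scaling}) it follows that for each small $\varepsilon>0$ and a dense set of $w \in B_\varepsilon$ the orbit of $(w,\varepsilon)$ has the period
$$T_\varepsilon=T\varepsilon^{\frac{1}{m}-1}.$$
Let $N$ be the least integer greater than $T_\varepsilon/c$. Then $N\varepsilon=O(\varepsilon^{1/m})$, and hence for small $\varepsilon$
\begin{equation}\label{steps}
NC\varepsilon<\tfrac{1}{2}\,\varepsilon^{1/(2m)}<1.
\end{equation}

Take $w$ in this dense set with $|w|<\frac{1}{2}\varepsilon^{1/(2m)}$. By (\ref{near}) and (\ref{steps}) the points $P_\varepsilon^i(w)$ are defined and lie in $B_\varepsilon$ for $0 \leq i \leq N$. Since $k$ is fixed and $F_0(0)=0$, all the points $F_\varepsilon^j(w)$ with $0 \leq j \leq kN$ are close to the origin as well. They are consecutive intersections of the orbit with $\hat D$, separated by times of at least $c$. Therefore they include every intersection up to time $T_\varepsilon$. At time $T_\varepsilon$ the orbit is back at $(w,\varepsilon)$. Consequently $F_\varepsilon^j(w)=w$, and so $P_\varepsilon^j(w)=w$, for some $1 \leq j \leq N$. By (\ref{steps}) we can apply Lemma~\ref{yorke} with $\kappa=C\varepsilon$, and we obtain $P_\varepsilon(w)=w$. Letting $w$ tend to $0$ with $\varepsilon$ fixed, we get $P_\varepsilon(0)=0$.
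\\ \\
\textbf{Step 4: } \emph{Conclusion.}

Let $\tau(\varepsilon)>0$ be the time which the point $(0,\varepsilon)$ needs for $k$ returns. This is a smooth function near $\varepsilon=0$. By Step 3 and (\ref{scaling}) the points $\delta_{\varepsilon^{-1/m}}(0,\varepsilon) \in \Sigma$, for small $\varepsilon>0$, form a smooth family of periodic points with periods
$$\varepsilon^{1-\frac{1}{m}}\,\tau(\varepsilon).$$
By Lemma~\ref{constant} this is a positive constant. But $m>1$, so it tends to zero with $\varepsilon$. This contradiction proves the proposition. \hfill $\square$
\\ \\
\textbf{Proof of Theorem~\ref{main}: } Let $\psi_t$ be the local flow of a positive vector field spanning $\mathcal{F}$ on $\mathcal{N}$. Countably many flow boxes cover $\mathcal{N}$. It thus suffices to consider one transverse open disc $D \subset \mathcal{N}$, which we identify with a ball in $\mathbb{R}^{2n-3}$, and to cover its periodic points by countably many hypersurfaces of $D$.

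By transversality the set of all $(z,t) \in D \times (0,\infty)$ with $\psi_t(z) \in D$ is locally the graph of a smooth function of $z$. It is covered by countably many such graphs $t=t_i(z)$. Put $f_i(z)=\psi_{t_i(z)}(z)$. Each periodic point $z_0 \in D$ is fixed by some $f_i$, and the germ of $f_i$ at $z_0$ is a positive power of the first return map of the leaf through $z_0$ on a small transversal. By Proposition~\ref{notflat} the map $f_i-\mathrm{id}$ vanishes at $z_0$ to some finite order $r \geq 1$. Hence there is a partial derivative $a$ of order $r-1$ of a component of $f_i-\mathrm{id}$ with
$$z_0 \in \{a=0,\ da \neq 0\}.$$
This set is a smooth hypersurface of $D$, and there are only countably many choices for $a$. \hfill $\square$
\\ \\
\textbf{Proof of Corollary~\ref{cormain}: } The Hamiltonians $\pm\frac{1}{2}g^{-1}(p,p)$ are admissible, so the second statement follows from Theorem~\ref{main}. For the first we may assume that only countably many spacelike geodesics are non-closed. Since $g$ is indefinite, $\mathcal{N}$ is a nonempty manifold of dimension $2n-2 \geq 2$. By Theorem~\ref{main} the non-closed leaves have full measure in it, while countably many leaves have measure zero. \hfill $\square$
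\\ \\
\textbf{Proof of Theorem~\ref{aspherical}: } The spacelike unit vectors form a bundle over $M$ with connected fibre $S^{n_+-1} \times \mathbb{R}^{n_-}$. By Theorem~\ref{wadsley} the spacelike unit speed geodesics have a common period $L$. For a spacelike unit vector $v \in T_qM$ consider the loop $\gamma_v(t)=\exp_q(tv)$, $0 \leq t \leq L$. As in the Riemannian case, a path from $v$ to $-v$ in the fibre gives a based homotopy from $\gamma_v$ to $\gamma_{-v}$, which is the inverse loop. Hence $\gamma_v$ traversed twice is contractible, and all spacelike geodesics of the universal cover $\tilde M$ are closed.

The hypersurface $\Sigma=H^{-1}(1) \subset T^*\tilde M$ is therefore a stable periodic Hamiltonian manifold, and $(q,p) \mapsto (q,-p)$ is a real structure on it without fixed points. Suppose that $\tilde M$ has the mod $2$ homology of a point. Then the Serre spectral sequence of $\Sigma \to \tilde M$ shows that $\Sigma$ is a mod $2$ homology $(n_+-1)$-sphere. This contradicts Theorem~\ref{nosphere}. \hfill $\square$

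\appendix

\section{Wadsley's theorem with countably many exceptions}

We prove Theorem~\ref{wadsley}. The argument follows the pattern of \cite{wadsley} and of Epstein's appendix to \cite{besse}, with an additional step for the exceptional leaves. It uses Newman's theorem \cite[Chapter III.9]{bredon}, which says that a homeomorphism of finite order of a connected manifold is the identity if it is the identity on a nonempty open set. The minimal period of a periodic point $x$ is denoted by $\ell(x)$.

Let $G$ be the set of points having a neighbourhood on which $\phi_T$ is defined and equal to the identity for some $T>0$. It is open and invariant, and the flow is complete on it.
\\ \\
\textbf{Step 1: } \emph{If $\phi_S=\mathrm{id}$ on a nonempty open subset of a component of $G$, then $\phi_S=\mathrm{id}$ on the whole component.}

Let $O$ be the interior of the fixed point set of $\phi_S$ in $G$, and let $y \in G$ lie in the closure of $O$. The point $y$ has a connected open invariant neighbourhood on which the flow is a circle action. This action preserves a Riemannian metric. There $\phi_S$ is an isometry which is the identity on a nonempty open set, and so it is the identity. Hence $y \in O$, and $O$ is open and closed in $G$.
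\\ \\
\textbf{Step 2: } \emph{Removal of the countable part of the bad set.}

Put $B=\Sigma \setminus G$. Let $B^* \subset B$ be the set of points $y$ such that $B \cap D$ is uncountable for every transverse open disc $D$ through $y$. It is closed and invariant. By the Cantor--Bendixson theorem, for every transverse open disc $D$ the set $B^* \cap D$ has no isolated points and $(B \setminus B^*) \cap D$ is countable.

Let $U$ be a component of $\Sigma \setminus B^*$. The complement of a countable set in a disc of dimension at least two is connected and dense. So $G$ meets every flow box in $U$ in a connected dense set. It follows that $U \cap G$ is connected and dense in $U$. It is a component of $G$, and by Step 1 its points have a common period $T_U$. It remains to show that $B^*$ is empty. Indeed, then $U=\Sigma$, which gives the first statement of the theorem. In the periodic case the flow is complete, and the second statement follows by continuity.
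\\ \\
\textbf{Step 3: } \emph{If $B^* \neq \emptyset$, then some return map fixes $B^*$ locally.}

Let $K_1 \subset K_2 \subset \cdots$ be compact sets whose interiors cover $\Sigma$. Let $A_j$ be the set of periodic points with $\ell \leq j$ whose orbit lies in $K_j$. By continuity of the flow, and since $R$ has no zeros, $A_j$ is closed and $\ell$ is lower semicontinuous on it.

Take a transverse open disc $D$ meeting $B^*$. The locally compact space $B^* \cap D$ has no isolated points, and it is covered by the sets $A_j$ and countably many further points. By Baire's theorem we can shrink $D$ so that $\emptyset \neq B^* \cap D \subset A_j$ for some $j$. The lower semicontinuous function $\ell|_{B^* \cap D}$ then has a point of continuity $y$.

Shrink $D$ further so that its closure meets the orbit of $y$ only at $y$. There are $\eta>0$ and a smaller open disc $D_1 \ni y$ with the following properties. The first return map $P \colon D_1 \to D$ and the return time $\tau$ are smooth, and $\tau(x)$ is the one and only time in $(0,\ell(y)+\eta)$ at which the orbit of $x \in D_1$ lies in $D$. In particular $P$ fixes every point of $D_1$ having a period less than $\ell(y)+\eta$. By the choice of $y$ we may take $D_1$ so small that this applies to all points of $B^* \cap D_1$.
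\\ \\
\textbf{Step 4: } \emph{The map $P$ is the identity.}

Let $U$ be a component of $\Sigma \setminus B^*$ which meets $D_1$. Since $y \notin U$, the set $U \cap D_1$ has a boundary point $z$ in $D_1$. All such boundary points belong to $B^*$ and are fixed by $P$. Hence the map $Q \colon D_1 \to D$ which equals $P$ on $U \cap D_1$ and the identity elsewhere is continuous.

The point $z$ is periodic and lies in the closure of $U \cap G$. So $\phi_{T_U}$ is defined near $z$ and fixes $z$, and $T_U=N\tau(z)$ for a positive integer $N$. For $x \in D$ near $z$ the only return to $D$ at a time near $T_U$ is $P^N(x)$. Thus $P^N$ fixes the points of $U \cap G \cap D$ near $z$, and by density those of $U \cap D$ near $z$. As $U$ is invariant, we conclude that $Q^N=\mathrm{id}$ near $z$. Therefore $Q$ restricts to a homeomorphism of finite order of a small connected open neighbourhood $W$ of $z$ in $D_1$.

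If $U \cap W$ were dense in $W$, then $\phi_{T_U}$ would be the identity on $W$, and $z$ would belong to $G$. This is not the case, so $Q$ is the identity on a nonempty open subset of $W$. By Newman's theorem $Q$ is the identity on $W$, that is, $P$ is the identity on $U \cap W$. By Lemma~\ref{constant} the return time is locally constant there. Hence some $S<\ell(y)+\eta$ is a period on a nonempty open subset of $U \cap G$, and by Step 1 on all of $U \cap G$. So $P$ fixes $U \cap G \cap D_1$ pointwise, and by density also $U \cap D_1$. Since $U$ was arbitrary, $P$ is the identity on $D_1$.
\\ \\
By Lemma~\ref{constant} the return time is now constant on $D_1$, so that $y \in G$. This contradicts $y \in B^*$. Hence $B^*$ is empty and Theorem~\ref{wadsley} is proved. \hfill $\square$

\end{document}
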